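\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\Sph{\mathbb{S}}
\def\B{\mathbb{B}}
\def\Prob{\mathbb{P}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\de}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Segregation with different fractional diffusions]{Uniform H\"older regularity with optimal exponents in competition systems with different fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider competition systems in which every density diffuses with its own order $s_i\in(0,1]$,
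\[
(-\Delta)^{s_i}u_i=f_i-u_i\sum_{j\neq i}\beta_{ij}(x)u_j^2,\qquad i=1,\dots,k.
\]
We show that an $L^\infty$ bound controls each $u_i$ in the optimal space $\C^{0,s_i}$, whatever the size of the rates $\beta_{ij}$. No sign condition or variational structure is needed. For arbitrary symmetric stable operators we obtain uniform bounds with explicit exponents, and we prove that in this generality a loss with respect to $s_i$ cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the system
\begin{equation}\label{eq:sys}
L_iu_i=f_i-u_i\sum_{j\neq i}\beta_{ij}(x)\,u_j^2,\qquad i=1,\dots,k,
\end{equation}
in dimension $N\geq1$, where $k\ge2$ and each density has a diffusion operator of its own. The model case is $L_i=(-\Delta)^{s_i}$, with $s_i\in(0,1]$. The rates are measurable, and we only ask that competition within each pair be reciprocal: there are constants $b_{ij}=b_{ji}\geq0$ such that
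\begin{equation}\label{eq:H}
b_{ij}\leq\beta_{ij}(x)\leq\Lambda\, b_{ij}.
\end{equation}
We look for estimates independent of the numbers $b_{ij}$, which may vanish or diverge at unrelated speeds. Solutions belong to $L^\infty(\R^N)$, may change sign, and satisfy the equations in the sense of distributions. The $f_i$ are bounded functions, so that reaction terms $f_{i,\beta}(x,\bu)$ which are uniformly bounded on bounded sets are included.

Earlier work mostly concerns one common operator and rates $\beta a_{ij}$ with $a_{ij}=a_{ji}>0$. For the Laplacian, uniform H\"older bounds were obtained in \cite{nttv}, and Lipschitz ones in \cite{sz}. For $(-\Delta)^s$, Terracini, Verzini and Zilio proved uniform $\C^{0,\alpha}$ bounds for all $\alpha<1/2$ when $s=1/2$ \cite{tvz1}, and for a small $\alpha(N,s)$ when $s\in(0,1)$ \cite{tvz2}. Tortone and Zilio \cite{tz} record the range $\alpha<s$ for $s\leq1/2$ and $\alpha<2s-1$ for $s>1/2$, and reach the endpoints for the limiting profiles. Less is known when the operators differ. Soave and Terracini \cite{st} obtain H\"older bounds for different second order operators. Athanasopoulos and Milakis \cite{am} treat two species driven by $-\Delta$ and $(-\Delta)^s$, $s>1/2$, with Lotka--Volterra interaction. There the coupling disappears on subtracting the equations, which does not happen in \eqref{eq:sys}.

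Our main result says that each component has the regularity dictated by its own operator.

\begin{theorem}[Local uniform H\"older bounds]\label{thm:main}
Let $L_i=(-\Delta)^{s_i}$, with $s_1,\dots,s_k\in(0,1]$. Let $\bu$ solve \eqref{eq:sys} in $B_1$, with rates satisfying \eqref{eq:H}. Then
\[
\max_j\left(\|u_j\|_{L^\infty(\R^N)}+\|f_j\|_{L^\infty(B_1)}\right)\leq M
\quad\implies\quad
\|u_i\|_{\C^{0,s_i}(\overline{B_{1/2}})}\leq CM
\]
for every $i$, where $C=C(N,s_1,\dots,s_k,\Lambda)$. None of the exponents can be increased.
\end{theorem}

The same holds in the formulation of \cite{tvz2}, which is based on the extension of \cite{cs}. Let $\B^+_r\subset\R^{N+1}_+$ be the half ball with flat part $B_r$, and let $H^{1;a}$ be the Sobolev space with weight $y^a$.

\begin{corollary}\label{cor:ext}
Let $s_i\in(0,1)$, $a_i=1-2s_i$, and assume \eqref{eq:H}. Let $v_i\in H^{1;a_i}(\B_1^+)$ be weak solutions of
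\[
\begin{cases}
\Div(y^{a_i}\nabla v_i)=0&\text{in }\B_1^+\\
-\lim_{y\to0^+}y^{a_i}\partial_yv_i=f_i-v_i\sum_{j\neq i}\beta_{ij}v_j^2&\text{on }B_1,
\end{cases}
\]
with $|v_i|,|f_i|\leq M$ for every $i$. Then $\|v_i\|_{\C^{0,s_i}(\overline{\B^+_{1/2}})}\leq C(N,s_1,\dots,s_k,\Lambda)M$, and the set of all such $v_i$ is relatively compact in $H^{1;a_i}(\B^+_{1/2})$.
\end{corollary}

Theorem 1.1 of \cite{tvz2} corresponds to equal orders and rates $\beta a_{ij}$, with a small exponent in place of $s$.

Our proof does not use the extension, and it covers anisotropic diffusions. By a \emph{stable operator of order $2s$} we mean, for $s\in(0,1)$,
\[
Lu(x)=\frac12\int_{\Sph^{N-1}}\int_0^\infty\frac{2u(x)-u(x+\rho\theta)-u(x-\rho\theta)}{\rho^{1+2s}}\de\rho\de\mu(\theta),
\]
where $\mu$ is a finite even positive measure, possibly singular, not supported in a hyperplane through the origin. For $s=1$ we mean $L=-\Div(Q\nabla)$, with $Q$ constant, symmetric and positive definite. Let $p_t$ be the kernel of $e^{-tL}$. We attach to $L$ the probability measure $\omega$ on $\Sph^{N-1}$ defined by
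\[
\omega(\chi):=\int_{\R^N}\chi\left(\frac y{|y|}\right)p_1(y)\de y .
\]
Given stable operators $L_i$ of orders $2s_i$, with measures $\omega_i$, we set
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa_{ij}&:=\sup_{0\leq\chi\leq1}\min\big\{s_i(2\omega_i(\chi)-1),\ s_j(1-2\omega_j(\chi))\big\},\\
\alpha_i&:=s_i-\max_j\kappa_{ij},
\end{split}
\end{equation}
where $\chi$ ranges over Borel functions on the sphere.

\begin{theorem}[Arbitrary stable operators]\label{thm:gen}
For any stable operators $L_1,\dots,L_k$ one has $0<\alpha_i\leq s_i$. The estimate of Theorem \ref{thm:main} holds with $\alpha_i$ in place of $s_i$ and with $C=C(L_1,\dots,L_k,\Lambda)$. If the $L_i$ are positive multiples of powers of one stable operator, then $\alpha_i=s_i$ for every $i$.
\end{theorem}

\begin{theorem}[Global uniform H\"older bounds]\label{thm:glob}
Let $L_i$, $\alpha_i$ be as in Theorem \ref{thm:gen}. Let $\Omega$ be $\R^N$ or an open set with a uniform exterior ball condition. Assume \eqref{eq:H}, and let $\bu\in\C(\R^N)$ solve \eqref{eq:sys} in $\Omega$ and vanish outside $\Omega$. If $|u_i|,|f_i|\leq M$ for every $i$, then
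\[
\|u_i\|_{\C^{0,\alpha_i}(\R^N)}\leq C(L_1,\dots,L_k,\Lambda,\Omega)\,M .
\]
\end{theorem}

In a smooth bounded domain, bounded weak solutions are automatically continuous on $\R^N$ \cite{rs}.

One would like to have the exponents $s_i$ for all stable operators. This is false: even for equal orders, no exponent depending only on $N$ and $s$ will do.

\begin{theorem}[Loss of regularity]\label{thm:loss}
Let $0<\gamma<s<1$, $N=4$, $k=2$. There exist operators $L_1,L_2$, each obtained from $(-\Delta)^s$ by a linear change of variables, a constant $\Lambda$, and a family of nonnegative solutions of \eqref{eq:sys}--\eqref{eq:H} in $B_1$, with $u_i$ and $f_i$ uniformly bounded, which is unbounded in $\C^{0,\alpha}(\overline{B_{1/2}})$ for every $\alpha>\gamma$.
\end{theorem}

We use the blow up scheme of \cite{nttv,tvz1,tvz2}, but its two main tools have to be replaced. In place of the Alt--Caffarelli--Friedman formula we use a decay estimate for a single subsolution, in terms of the $\omega$-density of the set where it is absorbed. It comes from an inequality modelled on the identity of Sparre Andersen and Spitzer for random walks \cite{sa,sp}. We prove this auxiliary inequality in full and claim no novelty for it. The measure $\omega$ does not change when $L$ is raised to a power, and this is why the estimates for components of different orders fit together without loss.

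In place of the Almgren formula we use a sliding argument, which shows that a component much larger than its competitors cannot vanish. In particular self-segregation, the source of the threshold $2s-1$ in \cite{tvz2,tz}, does not occur in our blow up limits. The idea of combining a two phase estimate with a Hopf barrier comes from the theory of two phase free boundaries \cite{csa}, and our barrier is a nonlocal relative of those used in combustion problems \cite{bcn}. For second order operators, it was observed in \cite{cds,st} that different anisotropies allow complementary cones with low homogeneities. This phenomenon is behind Theorem \ref{thm:loss}.

Two questions are left open. We do not claim that $\alpha_i$ is optimal when $\alpha_i<s_i$. Moreover, the rates in Theorem \ref{thm:loss} are piecewise constant and not symmetric, and we do not decide whether the loss also occurs for constant symmetric ones.

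\section{Decay estimates}\label{sec:decay}

In this section $L$ is a stable operator of order $2s$. We will use the following linear facts.
\begin{itemize}
\item[(L1)] One has $p_t(x)=t^{-N/2s}p_1(t^{-1/2s}x)$, where $p_1$ is a smooth, bounded, even and strictly positive probability density, with $\nabla p_1\in L^1$ and $|y|^sp_1\in L^1$ \cite{sato,ssw,tay}.
\item[(L2)] Let $0<\alpha\leq1$ and $\alpha,\gamma<2s$. If $Lu=g$ in $B_{2R}$, then \cite{rs,frro}
\[
\|u\|_{\C^{0,\alpha}(B_R)}\leq C\left(\|g\|_{L^\infty(B_{2R})}+\|(1+|x|)^{-\gamma}u\|_{L^\infty(\R^N)}\right).
\]
In particular, solutions of \eqref{eq:sys} are continuous where the system holds.
\item[(L3)] (Kato's inequality.) If $Lu\leq g\in L^1_{\rm loc}$ in an open set, then $Lu^+\leq g\one_{\{u>0\}}$ there. This follows by mollification from $L\Phi(u)\leq\Phi'(u)Lu$, valid for convex $\Phi$.
\item[(L4)] If $\zeta$ is bounded, has a global minimum at $z_0$ and is continuous near $z_0$, then $L\zeta\geq c>0$ cannot hold near $z_0$. To see this, mollify $\zeta$ and add a small multiple of $|z-z_0|^2/(1+|z-z_0|^2)$. The resulting smooth function has a global minimum close to $z_0$, where $L$ of it is nonpositive.
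\end{itemize}

\subsection{One phase estimates}
For a Borel set $A\subset\R^N$ and $0<r\leq1$ we define
\[
E(A;x,r):=\exp\left(-2\int_r^1\omega\big(\{\theta:x+\rho\theta\in A\}\big)\frac{\de\rho}{\rho}\right).
\]
When $\omega$ is uniform, this is a truncation of the exponential transform of \cite{gp}. A change of variables shows that, if $A\supset x_0+rA'$, $x=x_0+rz$ and $r,\rho\leq1$, then
\begin{equation}\label{eq:split}
E(A;x,r\rho)\leq E(A;x,r)\,E(A';z,\rho).
\end{equation}

\begin{lemma}\label{lem:E}
The following hold.
\begin{enumerate}
\item $\displaystyle\Big|\int_{r^{2s}}^1(p_t*\one_A)(x)\frac{\de t}t+s\log E(A;x,r)\Big|\leq C(L)$.
\item If $|x-x'|\leq Rr$ and $R^{-1}\leq r'/r\leq R$, then $E(A;x,r)\leq C(L,R)E(A;x',r')$.
\item If $B$ is a ball of radius at least $R_0$, $x\in\overline B$ and $0\leq\delta\leq\min\{1,\dist(x,\partial B)\}$, then $E(B;x,r)\leq C(L,R_0)\,r^2/(r+\delta)$.
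\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, the integral in (1) equals
\[
2s\int_{\R^N}p_1(y)\int_{r|y|}^{|y|}\one_A\left(x+\rho\frac y{|y|}\right)\frac{\de\rho}\rho\de y .
\]
Replacing $(r|y|,|y|)$ by $(r,1)$ changes it by at most $4s\int|\log|y||\,p_1<\infty$. This proves (1). The same integral is Lipschitz in $x$ with constant $2s\|\nabla p_1\|_{L^1}/r$. Since changing $r$ into $r'$ changes $\log E$ by at most $2|\log(r'/r)|$, (2) follows.

For (3), let $e$ be a unit vector pointing from $x$ to the center of $B$. Then $x+\rho\theta\in B$ for $0<\rho<R_0\,\theta\cdot e$, and $\omega(\{\theta\cdot e>0\})=1/2$. Moreover $\int|\log|\theta\cdot e||\de\omega\leq C$ uniformly in $e$. Indeed, under $p_1$ the variable $y\cdot e$ has a one dimensional symmetric stable law, with scale bounded above and below. Hence $E(B;x,t)\leq Ct$ for $t\leq1$. For $t=\max\{r,\delta\}$ we have $E(B;x,r)=(r/t)^2E(B;x,t)$, and (3) follows.
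\end{proof}

The next inequality is an identity when $D=(0,\infty)\subset\R$ \cite{sa,sp}. Its proof uses the elementary half of the Poincar\'e--Birkhoff--Witt theorem (see \cite{reu}).

\begin{lemma}\label{lem:walk}
Let $S_n=Y_1+\dots+Y_n$, where the $Y_i$ are independent and identically distributed in $\R^N$. For every Borel set $D$ and $0\leq\vartheta<1$,
\[
1+\sum_{n\geq1}\vartheta^n\,\Prob(S_1,\dots,S_n\in D)\leq\exp\Big(\sum_{n\geq1}\frac{\vartheta^n}n\,\Prob(S_n\in D)\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a family of subsets of $\{1,\dots,n\}$. Call an ordering $(i_1,\dots,i_n)$ admissible if $\{i_1,\dots,i_m\}\in\mathcal F$ for $m=1,\dots,n$. We claim that
\begin{equation}\label{eq:comb}
\#\{\text{admissible orderings}\}\leq\sum_\pi\prod_{I\in\pi}(|I|-1)!\,\one_{\mathcal F}(I),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$.

Take noncommuting variables $X_1,\dots,X_n$. Let $\mathcal W$ be the span of the $n!$ words containing each variable once. Let $\mathfrak g_I$ be the span of the iterated commutators formed with the variables $X_i$, $i\in I$, each used once. By the Jacobi identity, $\mathfrak g_I$ is spanned by the commutators $[\dots[[X_{i_1},X_{i_2}],X_{i_3}],\dots]$ with $i_1=\min I$. Thus $\dim\mathfrak g_I\leq(|I|-1)!$.

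Fix a total order $\prec$ on subsets in which those outside $\mathcal F$ come first. Consider products $g_1\cdots g_m$, where $g_l\in\mathfrak g_{I_l}$ and $\{I_1,\dots,I_m\}$ is a partition. Every word is such a product, with $m=n$. Exchanging two adjacent factors changes a product by a similar one with $m-1$ factors. By induction on $m$, the products with $I_1\prec\dots\prec I_m$ therefore span $\mathcal W$. If one of their blocks is outside $\mathcal F$, then so is $I_1$, and no word occurring in the product is admissible. So the rank of the coordinate projection of $\mathcal W$ onto the admissible words is at most the right hand side of \eqref{eq:comb}. This proves the claim.

Now choose $\mathcal F=\{I:\sum_{i\in I}Y_i\in D\}$ and take expectations. Disjoint blocks are independent, so that
\[
n!\,\Prob(S_1,\dots,S_n\in D)\leq\sum_\pi\prod_{I\in\pi}(|I|-1)!\,\Prob(S_{|I|}\in D).
\]
Multiply by $\vartheta^n/n!$ and sum, using the exponential formula for set partitions.
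\end{proof}

\begin{proposition}\label{prp:decay}
Let $\Omega'\Subset\Omega$ be open sets, $A$ a Borel set and $0<r\leq1$. Let $0\leq v\leq1$ in $\R^N$, with $v$ continuous in $\Omega$ and
\[
Lv+r^{-2s}\one_Av\leq1\quad\text{in }\Omega.
\]
Then $v(x)\leq CE(A;x,r)^s$ for every $x\in\Omega'$, where $C=C(L,\Omega',\Omega)$.
\end{proposition}

\begin{proof}
Put $\lambda=r^{-2s}$. Take a smooth $0\le\varphi\le1$ which vanishes on $\Omega'$ and equals $1$ outside a compact subset of $\Omega$. The function $w=(v-\varphi)^+/(2+\|L\varphi\|_\infty)$ is continuous and compactly supported in $\Omega$. By (L3), and because $Lw\leq0$ outside the support of $w$,
\[
(L+1+\lambda)w\leq1+\lambda\one_{A^c}w\quad\text{in }\R^N.
\]
Let $\vartheta=\lambda/(1+\lambda)$ and $g=(1+\lambda)\int_0^\infty e^{-(1+\lambda)t}p_t\de t$, an even probability density. Applying the resolvent, we get $w\leq1-\vartheta+\vartheta\,g*(\one_{A^c}w)$ at every point. Let $S_n$ be the random walk whose steps have density $g$. Iteration and Lemma \ref{lem:walk} give
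\[
\begin{split}
w(x)&\leq(1-\vartheta)\Big(1+\sum_{n\geq1}\vartheta^n\,\Prob(x+S_1,\dots,x+S_n\in A^c)\Big)\\
&\leq\exp\Big(-\sum_{n\geq1}\frac{\vartheta^n}n\,\Prob(x+S_n\in A)\Big).
\end{split}
\]
The density of $S_n$ is $\frac{(1+\lambda)^n}{(n-1)!}\int_0^\infty t^{n-1}e^{-(1+\lambda)t}p_t\de t$. Hence the last sum equals
\[
\int_0^\infty\left(e^{-t}-e^{-(1+\lambda)t}\right)(p_t*\one_A)(x)\frac{\de t}t .
\]
The integral $\int_0^\infty|e^{-t}-e^{-(1+\lambda)t}-\one_{(1/\lambda,1)}(t)|\de t/t$ is bounded for $\lambda\geq1$, so we conclude by Lemma \ref{lem:E}(1).
\end{proof}

\begin{remark}\label{rem:decay}
Two special cases will be used repeatedly. If $Lv\leq1$ and $v=0$ on $A\cap\Omega$, the proposition applies for every $r$. If $Lv+\lambda v\leq1$ in $\Omega$, the choice $A=\R^N$ gives $v\leq C/\lambda$ in $\Omega'$.
\end{remark}

\subsection{Two phase estimates}
Let $E_i$ be the function $E$ associated with $L_i$.

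\begin{proposition}\label{prp:two}
For all $i,j$, possibly equal, every Borel set $A$, $x\in\R^N$ and $0<r<1$,
\[
\min\left\{\frac{E_i(A^c;x,r)^{s_i}}{r^{s_i}},\ \frac{E_j(A;x,r)^{s_j}}{r^{s_j}}\right\}\leq r^{-\kappa_{ij}}.
\]
Moreover $0\leq\kappa_{ij}<\min\{s_i,s_j\}$, and $\kappa_{ij}=0$ if $L_j$ is a positive multiple of a power of $L_i$.
\end{proposition}

\begin{proof}
Set $\chi(\theta)=|\log r|^{-1}\int_r^1\one_A(x+\rho\theta)\de\rho/\rho$. The two quotients are $r^{-s_i(2\omega_i(\chi)-1)}$ and $r^{-s_j(1-2\omega_j(\chi))}$, which gives the inequality.

Taking $\chi\equiv1/2$ in \eqref{eq:kappa} shows that $\kappa_{ij}\geq0$. Exchanging $\chi$ with $1-\chi$ shows that $\kappa_{ij}=\kappa_{ji}$. By (L1), $\omega_i$ and $\omega_j$ have positive densities, so the supremum is attained, by weak$^*$ compactness. If $\kappa_{ij}\geq s_i$, a maximizer has $\omega_i(\chi)=1$. Then $\chi=1$ a.e.\ and the second entry in \eqref{eq:kappa} equals $-s_j$, a contradiction.

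Finally let $L_j=cL_i^{s_j/s_i}$, where by symmetry $s_j\leq s_i$. By Bochner's subordination, the heat kernel of $L_j$ is an average of heat kernels of $L_i$ at different times. These are dilates of one another, so $\omega_j=\omega_i$. The two entries in \eqref{eq:kappa} then cannot both be positive.
\end{proof}

\section{Positivity results}\label{sec:pos}

Here we show that a component whose competitors are small stays positive, however strong the competition is. Throughout, $L$ is a stable operator of order $2s$ and $q=q_R(z)=R^2-|z|^2$. For $0<\ell\leq1$ let
\[
\Theta_\ell(q):=\int_0^\infty(q-t)_+^s\,\frac{\ell^{2s}}{(t+\ell)^{1+2s}}\de t .
\]
Directly from the definition,
\begin{equation}\label{eq:Theta}
0\leq\Theta_\ell(q)\leq\frac{q_+^s}{2s},\qquad\Theta_\ell(q)\geq c\,q^s\quad\text{for }q\geq\ell/2 .
\end{equation}

\begin{lemma}\label{lem:barrier}
There are $c,C>0$, depending only on $L$, such that
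\[
L\big(\Theta_\ell(q)\big)\leq C-c\,\frac{\ell^{2s}}{(q+\ell)^{3s}}\one_{B_R}\quad\text{in }\{|z|>1/2\}.
\]
\end{lemma}

\begin{proof}
If $s=1$, the left hand side is $2\operatorname{tr}Q\,\Theta_\ell'-4(Qz\cdot z)\Theta_\ell''$. Here $0\leq\Theta_\ell'\leq1/2$ and $\Theta_\ell''=\ell^2(q+\ell)^{-3}\one_{\{q>0\}}$, and we are done.

Let $s<1$ and $T_t=(q-t)_+^s$, where $0<t<R^2$. Off the sphere $\{q=t\}$, the integral defining $LT_t$ converges absolutely. Near the sphere it is $O(\dist^{-s})$, also with absolute values inside. It therefore represents $LT_t$ as a distribution.

Where $q>t$, the restriction of $T_t$ to any line through the point is a translate of some $(a^2-\rho^2)_+^s$. The one dimensional $s$-Laplacian of this function equals $\Gamma(1+2s)$ on $(-a,a)$ \cite{get}. Thus $LT_t\leq C$ there. Where $q<t$, we have $T_t=0$ and so $LT_t\leq0$.

By the assumptions on $\mu$, there is $c_0>0$ such that $\mu(\{\theta:z\cdot\theta\leq-c_0\})\geq c_0$ whenever $|z|\geq1/2$. Let $t_0=c_0^2/4$, and suppose that $0<q(z)<t\leq t_0$. For such $\theta$ and $2t/c_0\leq\rho\leq4t/c_0$,
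\[
q(z+\rho\theta)\geq2c_0\rho-\rho^2\geq2t .
\]
Hence $LT_t(z)\leq-ct^{-s}$. We integrate in $t$, and conclude by observing that, for $q>0$,
\[
\int_{\{q<t<t_0\}}\frac{t^{-s}\ell^{2s}}{(t+\ell)^{1+2s}}\de t\geq\frac{\ell^{2s}}{3s}\left((q+\ell)^{-3s}-t_0^{-3s}\right).\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:pos}
Let $R_1>1$, and let $L_j$, $j\in J$, be finitely many stable operators, of orders $2s_j$. There exist $\eta,m>0$, depending only on $R_1$, $L$ and the $L_j$, with the following property. Let $w\in\C(\R^N)$ be bounded, $0\leq W\in L^\infty(B_{R_1+2})$, $0\leq v_j\in\C(B_{R_1})$ and $b_j\geq1/\eta$. Assume that:
\begin{enumerate}
\item $w\geq-\eta$ in $\R^N$ and $w\geq1$ in $B_1$;
\item $Lw+Ww^+\geq-\eta$ in $B_{R_1+2}$, and $W\leq\eta+\sum_jb_jv_j^2$ in $B_{R_1}$;
\item whenever $0<\tau\leq1$, $R\leq R_1$, $w>\tau$ in $B_R$ and $\rho:=(b_j\tau^2)^{-1/2s_j}\leq1$, one has
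\[
v_j(z)\leq\eta\,E_j(B_R;z,\rho)^{s_j}\quad\text{for }z\in B_{R_1}.
\]
\end{enumerate}
Then $w(z)>\frac12\big(e^{-m|z|^2}-e^{-mR_1^2}\big)$ in $B_{R_1}$.
\end{proposition}

\begin{proof}
The constants below depend only on $R_1$ and on the operators. Let $\Phi=e^{-m|z|^2}$. For $s<1$, the inequality $\cosh t\geq1+t^2/2$ gives
\[
-\frac{L\Phi}{\Phi}=\iint\left(e^{-m\rho^2}\cosh(2m\rho\,z\cdot\theta)-1\right)\frac{\de\rho\de\mu}{\rho^{1+2s}}\geq m^s(cm|z|^2-C).
\]
The same lower bound is immediate for $s=1$. We fix $m$ so that $L\Phi<0$ for $|z|\geq1/2$. Let $\ell_j=b_j^{-1/(2s+2s_j)}\leq\eta^{1/4}$, and for $1/2\leq R\leq R_1$ set
\[
\Psi_R=\frac12\left(\Phi-e^{-mR^2}\right)+\eps\sum_j\Theta_{\ell_j}(q_R).
\]
By \eqref{eq:Theta} and Lemma \ref{lem:barrier}, we can fix $\eps,c_1>0$ so that $\Psi_R<1$ and
\begin{equation}\label{eq:Psi}
L\Psi_R\leq-c_1-c_1\sum_j\frac{\ell_j^{2s}}{(q+\ell_j)^{3s}}\one_{B_R}\quad\text{in }\{1/2<|z|<R_1+2\}.
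\end{equation}

For $\eta$ small, assumption (1) gives $w>\Psi_{1/2}$ everywhere. It also gives $w>\Psi_R$ for $|z|\leq1$ and for $|z|\geq R_1+1$, for every $R$. We claim that $w>\Psi_{R_1}$ everywhere, which proves the proposition. Otherwise there is $R$ such that $w\geq\Psi_R$ in $\R^N$, with equality at a point $z_0$, $1<|z_0|<R_1+1$.

If $z_0\notin B_R$, then $w(z_0)\leq0$, so $Ww^+\leq\eta$ near $z_0$. Thus $L(w-\Psi_R)\geq c_1-2\eta>0$ there, against (L4).

Let then $z_0\in B_R$. Fix $j$, and write $\ell=\ell_j$, $\delta=q(z_0)+\ell$. The set $B'=\{q>\delta/2\}$ is a ball of radius at least $1/2$, because $\delta\leq R^2$ and $R>1$. Since $w\geq\Psi_R$, \eqref{eq:Theta} gives $w>\tau:=c_2\delta^s$ in $B'$, where $c_2$ is so small that $\tau\leq1$. The corresponding radius in (3) is
\[
\rho=c_2^{-1/s_j}\,\ell\,(\ell/\delta)^{s/s_j},
\]
and $\rho\leq1$ if $\eta$ is small. We check that
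\begin{equation}\label{eq:EB}
E_j(B';z_0,\rho)\leq C\rho^2/\delta .
\end{equation}
If $q(z_0)\geq2\ell$, then $q(z_0)-\delta/2\geq\delta/6$. So $z_0$ lies in $B'$, at distance at least $c\delta$ from $\partial B'$, and Lemma \ref{lem:E}(3) applies. If $q(z_0)<2\ell$, then $\delta$, $\ell$ and $\rho$ are comparable and $\dist(z_0,B')\leq\delta$. In this case Lemma \ref{lem:E}(2) and (3) give $E_j(B';z_0,\rho)\leq C\rho$, which is again \eqref{eq:EB}.

Assumption (3) and \eqref{eq:EB} yield $v_j(z_0)\leq C\eta\,b_j^{-1}\delta^{-2s-s_j}$. Also $0<w(z_0)=\Psi_R(z_0)\leq Cq(z_0)^s\leq C\delta^s$. Therefore
\[
b_jv_j(z_0)^2w(z_0)\leq C\eta^2\frac{\ell^{2s+2s_j}}{\delta^{3s+2s_j}}\leq C\eta^2\frac{\ell_j^{2s}}{(q(z_0)+\ell_j)^{3s}} .
\]
By continuity the same holds near $z_0$, with $2C$ in place of $C$. For $\eta$ small, (2) and \eqref{eq:Psi} now give $L(w-\Psi_R)\geq c_1/2$ near $z_0$, again contradicting (L4).
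\end{proof}

\section{$\C^{0,\alpha_i}$ uniform bounds}\label{sec:bounds}

We now prove Theorem \ref{thm:gen}, which contains the estimate of Theorem \ref{thm:main}. The assertions on the numbers $\alpha_i$ follow from Proposition \ref{prp:two}. Dividing $\bu$ by $M$ preserves \eqref{eq:H}, so we take $M=1$. By (L3), for every $t\geq0$,
\begin{equation}\label{eq:sub}
L_i|u_i|+|u_i|\sum_{j\neq i}b_{ij}u_j^2\leq1,\qquad L_i(|u_i|-t)^+\leq1,\qquad L_iu_i^\pm\leq1\qquad\text{in }B_1.
\end{equation}
We will apply Proposition \ref{prp:decay} to these functions, with $\Omega=B_1$ and $\Omega'=B_{3/4}$.

It suffices to estimate $u=u_1$. Write $L=L_1$, $s=s_1$, $\kappa=\max_j\kappa_{1j}$, $\alpha=s-\kappa$ and $d(x)=3/4-|x|$. By (L2), the quantity
\[
H=\sup_{x\neq y\in B_{3/4}}\min\{d(x),d(y)\}^\alpha\,\frac{|u(x)-u(y)|}{|x-y|^\alpha}
\]
is finite. Suppose that $H=H_n\to\infty$ along a sequence of solutions. We omit the index $n$ from $u_i$, $f_i$, $\beta_{ij}$ and $b_{ij}$.

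Choose $x_n,y_n$ where half of the supremum is reached. After exchanging them and changing the sign of $u$, we may assume that $u(x_n)\geq|u(y_n)|$. Define $d_n$, $K_n$ and $r_n$ by
\[
d_n=\min\{d(x_n),d(y_n)\},\qquad K_n=H_nd_n^{-\alpha},\qquad u(x_n)=3K_nr_n^\alpha .
\]
Then $K_n\to\infty$, $r_n/d_n\to0$ and $|x_n-y_n|^\alpha\leq12\,r_n^\alpha$. We introduce the blow up sequences
\[
w_n(z)=\frac{u(x_n+r_nz)}{K_nr_n^{\alpha}},\qquad
v_{j,n}(z)=\sqrt\Lambda\,\frac{|u_j(x_n+r_nz)|}{K_nr_n^{s_j-\kappa}}\quad(j\neq1),
\]
and the rescaled rates $b_{j,n}=b_{1j}K_n^2r_n^{2s+2s_j-2\kappa}$. On every bounded set, for $n$ large,
\begin{equation}\label{eq:wn}
Lw_n+W_nw_n=g_n,\qquad0\leq W_n\leq\sum_{j\neq1}b_{j,n}v_{j,n}^2,\qquad|g_n|\leq K_n^{-1}.
\end{equation}
We have $w_n(0)=3$, and the $\C^{0,\alpha}$ seminorm of $w_n$ is at most $2$ in the ball $|z|\leq d_n/(2r_n)$. Outside this ball, $|w_n|\leq(2|z|)^\alpha/H_n$. Hence
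\begin{equation}\label{eq:growth}
w_n\geq1\ \text{ in }B_1,\qquad|w_n(z)|\leq3+2|z|^\alpha\ \text{ in }\R^N .
\end{equation}
Along a subsequence, $w_n\to w$ locally uniformly, and each $b_{j,n}$ either is bounded or diverges. Let $J$ be the set of indices for which it diverges.

\begin{lemma}\label{lem:key}
Fix $R,C_0>0$. For $n$ large, every Borel set $A$ with $K_nr_n^\alpha\leq C_0E_1(A^c;x_n,r_n)^s$ satisfies
\[
E_j(A;x,r_n)^{s_j}\leq r_n^{s_j-\kappa}\quad\text{for }|x-x_n|\leq Rr_n,\quad j=1,\dots,k.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:E}(2), $r_n^{-s}E_1(A^c;x,r_n)^s\geq cK_nr_n^{-\kappa}>r_n^{-\kappa}$ for $n$ large. So it is the second quotient in Proposition \ref{prp:two} that is bounded by $r_n^{-\kappa}$.
\end{proof}

We use this with three choices of $A$.

\begin{lemma}\label{lem:sign}
The limit $w$ is nonnegative.
\end{lemma}

\begin{proof}
Let $A=\{u>0\}\cap B_1$. Proposition \ref{prp:decay}, applied to $u^+$, shows that $A$ satisfies the assumption of Lemma \ref{lem:key}. Applied to $u^-$, it then gives $w_n^-\leq C/K_n$ on bounded sets, for $n$ large.
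\end{proof}

\begin{lemma}\label{lem:bdd}
If $b_{j,n}$ is bounded, then $b_{j,n}v_{j,n}^2\to0$ locally uniformly.
\end{lemma}

\begin{proof}
Suppose that $b_{j,n}v_{j,n}(z_n)^2\geq\delta>0$ along a subsequence, with $z_n$ bounded. Let $x=x_n+r_nz_n$, $t=|u_j(x)|/2$ and $A=\{|u_j|\leq t\}\cap B_1$. On $B_1\setminus A$,
\[
b_{1j}u_j^2\geq b_{1j}t^2\geq\frac{\delta}{4\Lambda}\,r_n^{-2s}=:(C_\delta r_n)^{-2s}.
\]
Proposition \ref{prp:decay} and Lemma \ref{lem:E}(2) give
\[
3K_nr_n^\alpha=u(x_n)\leq CE_1(A^c;x_n,C_\delta r_n)^s\leq C'E_1(A^c;x_n,r_n)^s,
\]
so Lemma \ref{lem:key} applies. Since $(|u_j|-t)^+$ vanishes on $A$, we obtain $t\leq CE_j(A;x,r_n)^{s_j}\leq Cr_n^{s_j-\kappa}$. Thus $v_{j,n}(z_n)\leq C/K_n\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:div}
For every $R_1>1$ there is $C$ such that the following holds for $n$ large. If $j\in J$, $0<\tau\leq1$, $R\leq R_1$, $w_n>\tau$ in $B_R$ and $\rho=(b_{j,n}\tau^2)^{-1/2s_j}\leq1$, then
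\[
v_{j,n}(z)\leq CK_n^{-1}E_j(B_R;z,\rho)^{s_j}\quad\text{for }z\in B_{R_1}.
\]
\end{lemma}

\begin{proof}
Let $t=\tau K_nr_n^\alpha$ and $A=\{|u|>t\}\cap B_1$, so that $A\supset x_n+r_nB_R$. The function $(|u|-t)^+$ vanishes on $B_1\setminus A$ and is at least $2K_nr_n^\alpha$ at $x_n$. By Proposition \ref{prp:decay}, Lemma \ref{lem:key} applies with $C_0$ independent of $\tau$. On $A$ we have $b_{1j}u^2\geq b_{1j}t^2=(r_n\rho)^{-2s_j}$. Let $x=x_n+r_nz$. Proposition \ref{prp:decay} and \eqref{eq:split} give
\[
\begin{split}
|u_j(x)|&\leq CE_j(A;x,r_n\rho)^{s_j}\leq CE_j(A;x,r_n)^{s_j}E_j(B_R;z,\rho)^{s_j}\\
&\leq Cr_n^{s_j-\kappa}E_j(B_R;z,\rho)^{s_j},
\end{split}
\]
which is the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:gen}]
Fix $R_1>1$, and let $\eta$ be given by Proposition \ref{prp:pos}. Take $\xi\in\C_c^\infty(\R^N)$, $0\leq\xi\leq1$, equal to $1$ on a large ball. By \eqref{eq:growth}, this ball can be chosen so that $|L((1-\xi)w_n)|\leq\eta/2$ in $B_{R_1+2}$ for all $n$. For $n$ large, $\xi w_n$ satisfies the assumptions of Proposition \ref{prp:pos}. Indeed, (1) follows from \eqref{eq:growth} and Lemma \ref{lem:sign}, (2) from \eqref{eq:wn} and Lemma \ref{lem:bdd}, and (3) from Lemma \ref{lem:div}. Passing to the limit we get $w>0$ in $B_{R_1}$, and hence in $\R^N$.

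Given $R$, there is now $\tau\in(0,1]$ such that $w_n>\tau$ in $B_{R+1}$ for $n$ large. For $z\in B_R$ we have $E_j(B_{R+1};z,\rho)=\rho^2$. So Lemma \ref{lem:div} gives $b_{j,n}v_{j,n}^2\leq C/(b_{j,n}\tau^4)\to0$ in $B_R$, for $j\in J$. Together with Lemma \ref{lem:bdd}, this shows that $Lw_n\to0$ locally uniformly. By \eqref{eq:growth}, $Lw=0$ in $\R^N$.

It follows that $w$ is constant. For $s=1$ this is the Liouville theorem for positive solutions. For $s<1$, apply (L2) to $R^{-\alpha}w(R\,\cdot)$, with a H\"older exponent in $(s,\min\{1,2s\})$, and let $R\to\infty$.

Thus $w\equiv3$. For $\alpha<\gamma<2s$, \eqref{eq:growth} implies that $(1+|z|)^{-\gamma}(w_n-3)\to0$ uniformly. By (L2), the $\C^{0,\alpha}$ seminorm of $w_n$ tends to $0$ on every ball. But the points $(y_n-x_n)/r_n$ are bounded, and the H\"older quotient of $w_n$ between them and $0$ is at least $1/2$. This contradiction shows that $H$ is uniformly bounded.
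\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
Let $M=1$. For $t>0$ we have $L_i(|u_i|-t)^+\leq1$ in all of $\R^N$, because $(|u_i|-t)^+$ vanishes in a neighborhood of $\Omega^c$. Fix $x\in\Omega$ and let $d=\min\{1,\dist(x,\Omega^c)\}$. If $d<1$, let $B$ be an exterior ball at a boundary point nearest to $x$. Proposition \ref{prp:decay} and Lemma \ref{lem:E}(2),(3) give, as $t\to0$,
\[
|u_i(x)|\leq CE_i(B;x,d)^{s_i}\leq Cd^{s_i}.
\]
The resulting bound $|u_i(x)|\le Cd^{s_i}$ is trivial if $d=1$.

The functions $d^{-s_i}u_i(x+dz)$ are therefore bounded by $C(1+|z|)^{s_i}$. They solve \eqref{eq:sys} in $B_1$, with right hand sides $d^{s_i}f_i$ and rates $d^{2s_i+2s_j}\beta_{ij}$, which still satisfy \eqref{eq:H}. Setting them equal to zero outside $B_2$ changes the right hand sides by a bounded amount. So Theorem \ref{thm:gen} gives $|u_i(x)-u_i(y)|\leq C|x-y|^{\alpha_i}$ for $|x-y|\leq d/2$. For $|x-y|>d/2$, we have $|u_i(x)|+|u_i(y)|\leq C\min\{1,|x-y|^{s_i}\}\le C|x-y|^{\alpha_i}$.
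\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Let $M=1$ and drop the index $i$. Take $\xi\in\C_c^\infty(B_1)$, $0\le\xi\le1$, equal to $1$ on $B_R$. Let $u=\xi v(\cdot,0)\in H^s(\R^N)$, and consider its extension \cite{cs}
\[
\tilde v(x,y)=c_{N,s}\int_{\R^N}\frac{u(x+yh)}{(1+|h|^2)^{(N+2s)/2}}\de h .
\]
Its conormal derivative is a positive multiple of $(-\Delta)^su$. The difference $\zeta=v-\tilde v$ is bounded, solves $\Div(y^a\nabla\zeta)=0$ and has zero trace on $B_R$. We compare $\pm\zeta$ with multiples of the solution
\[
|x-x_0|^2+\left(1+\tfrac N{1+a}\right)y^{2s}-\tfrac N{1+a}\,y^2 .
\]
Together with interior gradient estimates, this gives $|\zeta|\leq Cy^{2s}$ and $|\nabla\zeta|\leq Cy^{2s-1}$ in $\B^+_{R'}$, for every $R'<R$. So $\zeta$ is bounded in $\C^{0,s}(\overline{\B^+_{R'}})$, and its conormal derivative is bounded on $B_{R'}$.

With $R=7/8$, the functions $u_i$ thus solve \eqref{eq:sys} in $B_{3/4}$, for multiples of $(-\Delta)^{s_i}$ and bounded right hand sides. Theorem \ref{thm:gen} and a covering argument bound them in $\C^{0,s_i}(B_{5/8})$. Now repeat the decomposition, with $R=9/16$ and $\xi$ supported in $B_{5/8}$. The formula for $\tilde v$ bounds it in $\C^{0,s}(\overline{\R^{N+1}_+})$. The estimate for $v$ follows, in every $\B^+_{R'}$ with $R'<9/16$.

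By \eqref{eq:sub}, the conormal derivatives of the $v_i$ are bounded in $L^1(B_{5/8})$. Given a uniformly convergent sequence $v^n$, test the equation for $v^n-v^m$ with $v^n-v^m$ times the square of a cut-off function. This shows that $v^n$ is a Cauchy sequence in $H^{1;a}(\B^+_{1/2})$.
\end{proof}

\section{Sharpness results}\label{sec:sharp}

\begin{proof}[Optimality in Theorem \ref{thm:main}]
Minimize
\[
\sum_i\|(-\Delta)^{s_i/2}u_i\|_{L^2}^2+\beta\sum_{i<j}\int u_i^2u_j^2
\]
among the $u_i\in H^{s_i}(\R^N)$ which vanish outside $B_1$ and have unit $L^2$ norm. Nonnegative minimizers exist. They solve \eqref{eq:sys} with $\beta_{ij}=\beta$ and $f_i=\lambda_iu_i$. Comparison with disjointly supported functions gives $0\leq\lambda_i\leq C$. Since $L_iu_i\leq Cu_i$, Moser's iteration bounds $u_i$ in $L^\infty$, uniformly in $\beta$.

By Theorem \ref{thm:glob}, $u_i\to U_i\not\equiv0$ uniformly along a sequence $\beta\to\infty$. By Remark \ref{rem:decay}, $u_j\leq C/\beta$ locally in $\{U_i>0\}$ for $j\neq i$. So $U_iU_j=0$, and $L_iU_i\geq0$ in $\{U_i>0\}$. This set is a nonempty proper open subset of $B_1$. It therefore contains a ball $B\Subset B_1$ with a zero of $U_i$ on $\partial B$. Hopf's lemma (see \cite{frro}) gives $U_i\geq c\dist(\cdot,\partial B)^{s_i}$ in $B$. Hence $U_i$ is not locally $\C^{0,\alpha}$ in $B_1$ for any $\alpha>s_i$, and it is not $\C^1$ if $s_i=1$.
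\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Write $x=(x',x'')\in\R^2\times\R^2$, $\sigma(x',x'')=(x'',x')$, $\Sigma=\{|x'|>|x''|\}$ and $e=(1,0,0,0)$.

\textbf{Step 1: the operators.} In $\R^4$ one has $(-\Delta)^s|y'|^\gamma=-c'|y'|^{\gamma-2s}$ and $(-\Delta)^s|y|^\gamma=-c''|y|^{\gamma-2s}$, with $c',c''>0$. Fix $\eps\in(0,1)$ with $\eps^\gamma c''\leq c'$. By (L3), the function
\[
h=\left(|y'|^\gamma-\eps^\gamma|y|^\gamma\right)^+
\]
satisfies $(-\Delta)^sh\leq0$. Let $L_1$ be the operator $(-\Delta)^s$ in the variables $y=(\eps x',x'')$, and let $L_2v=(L_1(v\circ\sigma))\circ\sigma$. As a function of $x$, $h$ satisfies $L_1h\leq0$, vanishes outside $\Sigma$, and $h(te)=ct^\gamma$ for $t>0$, with $c>0$.

\textbf{Step 2: the solutions.} Take $0\leq\phi\in\C_c^\infty(B_1(2e))$ equal to $1$ on $B_{3/4}(2e)$. Its support lies in $\Sigma\setminus B_1$. Let $F=1+\|L_1\phi\|_\infty$. Let $a=1$ in $\Sigma$ and $a=\Lambda$ elsewhere, with $\Lambda\ge1$ to be chosen. For $\beta>0$ consider the problem
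\[
L_1\zeta+\beta a\,\big((\phi+\zeta)\circ\sigma\big)^2\zeta=F\ \text{ in }B_{20},\qquad\zeta=0\ \text{ outside }B_{20}.
\]
Let $\bar\zeta$ be its solution for $\beta=0$. Freezing the squared factor defines a continuous compact map of $\{0\leq\zeta\leq\bar\zeta\}\subset L^2$ into itself, so Schauder's theorem provides a solution. Set $u_1=\phi+\zeta$ and $u_2=u_1\circ\sigma$. These functions are continuous, and bounded independently of $\beta$ and $\Lambda$. In $B_1$ they solve \eqref{eq:sys}, with $f_1=F+L_1\phi$, $f_2=f_1\circ\sigma$, $\beta_{12}=\beta a$ and $\beta_{21}=\beta a\circ\sigma$. Moreover
\begin{equation}\label{eq:ex}
L_1u_1+\beta au_2^2u_1\geq1,\qquad L_2u_2+\Lambda\beta\one_\Sigma u_1^2u_2\leq2F\qquad\text{in }B_{20}.
\end{equation}

Let $G$ be the open set of points of $\Sigma\cap B_{20}$ near which $u_1$ has a positive lower bound, uniform for large $\beta$. By Remark \ref{rem:decay}, on compact subsets of $G$ we have $u_2\leq C/\beta$ and $L_1u_1\geq1/2$ for large $\beta$.

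\textbf{Step 3: $G$ contains $\Sigma\cap B_1$ if $\Lambda$ is large.} Let $x_0=(x_0',0)$, $0<|x_0|\leq2$, $r=|x_0|/8$ and $R_1=4\sqrt2$. Then $B_{R_1r}(x_0)\subset\Sigma$. We claim that
\begin{equation}\label{eq:prop}
\overline{B_{2r}(x_0)}\subset G\quad\implies\quad B_{R_1r}(x_0)\subset G .
\end{equation}
In the proof, constants do not depend on $x_0$, $\beta$ or $\Lambda$. By symmetry, the number
\[
T=\int_{\R^4}\frac{u_i(rz)}{(1+|z|)^{4+2s}}\de z
\]
is the same for $i=1,2$. Also $T\geq cr^{2s}$, since $u_1\geq\phi$.

We recall the two halves of the Harnack inequality, for kernels comparable to that of $(-\Delta)^s$ (see \cite{frro}). Let $u\geq0$ and $I=\int u\,(1+|z|)^{-N-2s}$. If $Lu\geq0$ in $B_2$, then $u\geq cI$ in $B_1$. If $Lu\leq C_0$ in $B_2$, then $u\leq C(I+C_0)$ in $B_1$. After rescaling, for large $\beta$ they give $u_1\geq c_3T$ in $B_r(x_0)$ and $u_2\leq CT$ in $B_{20r}(x_0)$. Define
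\[
w(z)=\frac{u_1(x_0+rz)}{c_3T},\qquad v(z)=\frac{u_2(x_0+rz)}{c_3T\sqrt\Lambda}\one_{B_{20}}(z),\qquad b=\Lambda\beta r^{2s}(c_3T)^2 .
\]
By \eqref{eq:ex}, $L_1w+Ww\geq0$ in $B_{10}$, where $W$ is bounded and equals $bv^2$ in $B_{R_1}$. The part of $u_2$ that was cut off is controlled by $T$, so we also have
\[
0\le v\leq C\Lambda^{-1/2},\qquad L_2v+b\one_{B_{R_1}}w^2v\leq C\Lambda^{-1/2}\quad\text{in }B_{10}.
\]
Proposition \ref{prp:decay} now gives assumption (3) of Proposition \ref{prp:pos}, with $C\Lambda^{-1/2}$ in place of $\eta$. We fix $\Lambda$ so that $C\Lambda^{-1/2}\leq\eta$. Since $b\to\infty$ as $\beta\to\infty$, Proposition \ref{prp:pos} proves \eqref{eq:prop}.

The points $x_0$ satisfying the hypothesis of \eqref{eq:prop} form a relatively open subset of the punctured disc, which contains $2e$. By \eqref{eq:prop} it is also relatively closed, so it is the whole punctured disc. Every $x\in\Sigma\cap B_1$ belongs to $B_{R_1r}(x_0)$ for $x_0=(2x',0)$. Hence $\Sigma\cap B_1\subset G$.

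\textbf{Step 4: the limit.} By Theorem \ref{thm:gen}, along a sequence $\beta\to\infty$ we have $u_1\to U\geq0$, locally uniformly in $B_1$ and weakly$^*$ in $L^\infty(\R^4)$. By Steps 2 and 3, $L_1U\geq1/2$ in $\Sigma\cap B_1$ and $U=0$ in $\sigma(\Sigma)\cap B_1$. In particular $U(0)=0$.

Let $g\geq0$ be smooth, zero near the origin, and equal to $C|x|^\gamma\geq h$ outside $B_{1/2}$. By (L3), $L_1(h-g)^+\leq C$ in $B_1$. A negative infimum of $U-c(h-g)^+$ would be attained in $\Sigma\cap B_{1/2}$, and for small $c>0$ this is excluded by (L4). Therefore $U(te)\geq ct^\gamma$ for small $t>0$, and $U\notin\C^{0,\alpha}(\overline{B_{1/2}})$ for any $\alpha>\gamma$.
\end{proof}

\end{document}
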